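# An elementary proof of unique continuation for Robin problems with non-smooth potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Li proved strong unique continuation up to the boundary for elliptic Robin problems with subcritical unbounded coefficients, and showed that the boundary zero set has dimension at most $d-2$. We give a short proof that needs no auxiliary Neumann problem, frequency function, blow-up argument or dimension reduction. It also shows that the zero set is rectifiable. No unique continuation theorem is assumed: we prove the required case of the interior theorems of Koch–Tataru and Alessandrini by $L^2$ methods and convexity.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a $C^{1,1}$ domain. Let $A=(a_{ij})$ be symmetric, uniformly elliptic and Lipschitz. Suppose that, locally up to the boundary,
$$b,W\in L^{p_1},\quad V\in L^{p_2},\quad \eta\in L^{p_3}(\partial\Omega),\qquad p_1>d,\quad p_2>d/2,\quad p_3>d-1.$$
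Let $u\in H^1(\Omega\cap B_1)$ solve
$$\operatorname{div}(A\nabla u+bu)+W\cdot\nabla u+Vu=0\ \text{ in }\Omega\cap B_1,\qquad (A\nabla u+bu)\cdot\mathbf n=\eta u\ \text{ on }\partial\Omega\cap B_1.$$
This means that, for all $\varphi\in C_c^\infty(B_1)$,
$$\int_\Omega(A\nabla u+bu)\cdot\nabla\varphi=\int_\Omega(W\cdot\nabla u+Vu)\varphi+\int_{\partial\Omega}\eta u\varphi.\tag{1}$$
We call $u$ *non-trivial* if it is not identically zero on any component of $\Omega\cap B_1$. It *vanishes to infinite order* at $x_0$ if $\int_{\Omega\cap B_\rho(x_0)}u^2=O(\rho^N)$ for every $N$.

**Theorem 1.** *A non-trivial solution $u$ is continuous on $\overline\Omega\cap B_1$ and has the following properties.*

*(a) It does not vanish to infinite order at any point of $\overline\Omega\cap B_1$.*

*(b) The set $Z=\{u=0\}\cap\partial\Omega\cap B_1$ is a countable union of Lipschitz images of subsets of $\mathbb R^{d-2}$. In particular, its Hausdorff dimension is at most $d-2$. If $d=2$, then $Z\cap B_\rho$ is finite for every $\rho<1$.*

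### Previous results

The Neumann case goes back to Adolfsson and Escauriaza [1]. Differentiable $\eta$ was treated in [5, 12]. Theorem 1, without rectifiability, is due to Li [11, Theorem 1.1], and I know of no other proof of it.

For (a), Li removes $\eta$ by solving a Neumann problem with $L^{p_3}$ data and reflects as in [1]. Li then quotes the interior theorems of Koch and Tataru [10] for $d\ge3$ and Alessandrini [2] for $d=2$. The first rests on $L^p$ Carleman estimates of Fourier restriction type and on a lemma of Wolff [14]. The second rests on quasiconformal mappings.

For (b), Li proves that the doubling index converges, using compactness and the rigidity case of Almgren's monotonicity formula. This gives homogeneous blow-ups, to which Federer's dimension reduction is applied.

### What is new

There are two independent simplifications. First, Sections 2 and 3 deduce Theorem 1 directly from the following interior statement.

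**Theorem 2.** *Let $2\le d<p<\infty$ and $P=a_{ij}\partial_i\partial_j$. Assume that $A=(a_{ij})$ is symmetric, $A(0)=I$, and $A$ has Lipschitz constant at most $1/2$ in $B_1$. Let $v\in H^2(B_1)$ satisfy*
$$|Pv|\le G|\nabla v|,\qquad 0\le G\in L^p(B_1).\tag{2}$$
*If $\|v\|_{H^2(B_\rho)}=O(\rho^N)$ for every $N$, then $v=0$ in $B_{r_0}$, where $r_0=r_0(d,p)>0$.*

The Robin term is absorbed by the trace inequality, and one telescoping sum replaces the blow-up analysis and the dimension reduction. Theorem 2 is a special case of [2, 10], so a reader who accepts the results Li quotes can stop after Section 3.

Second, Section 4 gives a new elementary proof of Theorem 2, in all dimensions at once. It follows Wolff's idea [14], also used in [10], of choosing the Carleman weight so that the solution concentrates on a small convex set. An integration by parts and the Gagliardo–Nirenberg inequality replace the restriction-type estimates, and one explicit family of weights serves at all scales. We do not recover the scale-critical results of [10], which Theorem 1 does not need.

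### Standard tools

We use the Sobolev, trace and Gagliardo–Nirenberg inequalities and Plancherel's theorem. We use John's theorem: a convex body lies between $c+\mathcal E$ and $c+d\mathcal E$ for some point $c$ and centred ellipsoid $\mathcal E$. We also use two facts of linear elliptic theory, for $d<p<\infty$.

**(E1)** On a ball, $\Delta:W^{1,p}_0\to W^{-1,p}$ is an isomorphism.

**(E2)** If $v\in H^1(B_2)$ solves $\operatorname{div}(A\nabla v)+\beta\cdot\nabla v=0$ with $\beta\in L^p$, then $\|v\|_{W^{2,p}(B_1)}\le C\|v\|_{L^2(B_2)}$. The constant depends only on $d$, $p$, and bounds for $\|\beta\|_p$ and for the ellipticity and Lipschitz constants of $A$.

Fact (E2) is Caccioppoli's inequality followed by finitely many applications of interior $W^{2,s}$ regularity [6, Chapter 9]. Each application lowers the reciprocal of the integrability exponent of $\nabla v$ by $1/d-1/p$, until $\nabla v$ is bounded.

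## 2. A normal form

Fix a finite $p$ with $d<p\le\min\{p_1,\,2p_2,\,dp_3/(d-1)\}$, and put $\alpha=1-d/p$.

**Proposition 3.** *Around each $x_0\in\overline\Omega\cap B_1$ there are $C^{1,1}$ coordinates $x\in B_2$, centred at $x_0$, in which $u=hv$. Here $h$ is continuous and $\frac12\le h\le\frac32$. The function $v$ is defined on all of $B_2$, satisfies (2) for some $P$ and $G$ as in Theorem 2, and obeys*
$$\|v(\rho\,\cdot)\|_{W^{2,p}(B_1)}\le C\|v(\rho\,\cdot)\|_{L^2(B_2)},\qquad 0<\rho\le1.\tag{3}$$

*If $x_0\in\Omega$, the coordinates are affine, with bounds locally uniform in $x_0$. If $x_0\in\partial\Omega$, then $\Omega$ corresponds to $\{x_d>0\}$, the function $v$ is even in $x_d$, and the coordinates on $\partial\Omega$ are affine functions of any prescribed graph coordinates.*

The reflection below follows [1]; see also [13] for the mollified change of variables. Division by a positive solution is a classical device; see [2].

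*Proof.* **Step 1: reflect.** At an interior point, skip this step and take $\eta=0$.

A $C^{1,1}$ change of variables $\Theta$ preserves the form of (1) and the hypotheses on the coefficients. It replaces $A$ by $|\det D\Theta|\,D\Theta^{-1}(A\circ\Theta)D\Theta^{-T}$. Using a graph chart, we may therefore assume that $x_0=0$ and that locally $\Omega=\{x_d>0\}$. Write $\Pi=\{x_d=0\}$.

Extend $\mathbf a(x')=A(x',0)e_d$ to a Lipschitz map on $\mathbb R^{d-1}$. Take $\phi\in C_c^\infty(\mathbb R^{d-1})$ with integral $1$, and set
$$\Theta(x',t)=(x',0)+t\int\mathbf a(x'-t\xi)\phi(\xi)\,d\xi.$$
The first derivatives of the last term are $\int\mathbf a(x'-t\xi)\tilde\phi(\xi)\,d\xi$, with $\tilde\phi=\partial_i\phi$ or $\tilde\phi=\phi-\operatorname{div}(\xi\phi)$. Hence $\Theta\in C^{1,1}$.

The map $\Theta$ fixes $\Pi$, and there $D\Theta$ has columns $e_1,\dots,e_{d-1},Ae_d$ and determinant $a_{dd}>0$. So $\Theta$ is a local diffeomorphism preserving the half-space. On $\Pi$ we have $D\Theta^{-T}e_d=e_d/a_{dd}$, so the new matrix satisfies $Ae_d=e_d$ there.

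Let $\Sigma=\operatorname{diag}(1,\dots,1,-1)$. Extend $u$ and $V$ evenly, and extend the other coefficients by
$$A(x)=\Sigma A(\Sigma x)\Sigma,\qquad b(x)=\Sigma b(\Sigma x),\qquad W(x)=\Sigma W(\Sigma x).$$
The matrix $A$ is continuous across $\Pi$, hence Lipschitz. Testing with $\varphi+\varphi\circ\Sigma$ shows that (1) holds on a full ball, with last term $2\int_\Pi\eta u\varphi$.

**Step 2: absorb the Robin term.** We have $b\in L^p$, $V\in L^{p/2}$ and $\eta\in L^{p(d-1)/d}$. By the Sobolev and trace inequalities, the functional
$$\psi\mapsto\int(V\psi-b\cdot\nabla\psi)+2\int_\Pi\eta\psi$$
is bounded on $W^{1,p'}_0$ of the ball. By Hahn–Banach it equals $\int F\cdot\nabla\psi$ for some $F\in L^p$. With $\beta=b+W$, the equation becomes $\mathcal Lu=0$, where
$$\langle\mathcal Lu,\varphi\rangle=\int A\nabla u\cdot\nabla\varphi-(\beta\cdot\nabla u)\varphi-F\cdot\nabla(u\varphi).$$
This form is bounded on $H^1\times H_0^1$, so test functions in $H^1_0$ are allowed.

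**Step 3: divide by a positive solution.** The linear substitution $A(0)^{1/2}$ makes $A(0)=I$. In the boundary case it commutes with $\Sigma$. Dilation by a small factor $\rho$ multiplies the Lipschitz constant of $A$ by $\rho$, and the $L^p$ norms of $\beta$ and $F$ by at most $\rho^\alpha$. We may thus work in $B_2$, with these three quantities as small as we please.

Since $W^{1,p}\subset L^\infty$ and $L^{p/2}\subset W^{-1,p}$, the operator $\mathcal L+\Delta:W^{1,p}\to W^{-1,p}$ then has small norm. By (E1) and a Neumann series, there is a unique $h\in1+W^{1,p}_0(B_2)$ with $\mathcal Lh=0$, and $|h-1|\le\frac12$. In the boundary case $h$ is even, by uniqueness.

Multiplication by a $W^{1,p}$ function preserves $H^1$, so $v=u/h\in H^1$. Given $\varphi\in C_c^\infty(B_2)$, put $\psi=\varphi/h$. The terms containing $F$ cancel in the difference
$$0=\langle\mathcal Lu,\psi\rangle-\langle\mathcal Lh,v\psi\rangle=\int A\nabla v\cdot\nabla\varphi-\varphi\,\Big(\beta+\frac{2A\nabla h}{h}\Big)\cdot\nabla v.$$
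So $v$ solves an equation of the type in (E2). Its dilates $v(\rho\,\cdot)$ do too, with uniform bounds, which gives (3). Expanding the divergence gives (2). ∎

In particular, $u$ is continuous up to the boundary.

## 3. Proof of Theorem 1 from Theorem 2

**Part (a).** Suppose that $u$ vanishes to infinite order at $x_0$. By (3), $v$ vanishes to infinite order in $H^2$. By Theorem 2, $u=0$ near $x_0$. For interior points the size of this neighbourhood is locally uniform. Hence the interior points of infinite-order vanishing form a non-empty, open and relatively closed subset of $\Omega\cap B_1$, on which $u=0$. This contradicts non-triviality.

**Part (b).** We first show that $v$ has a leading Taylor term. Such expansions go back to Bers [3], Caffarelli–Friedman [4] and Han [7]. Li remarks in [11, Section 3] that one is expected here.

**Lemma 4.** *There is a non-zero homogeneous harmonic polynomial $Q$, of some degree $m$, such that $v(x)=Q(x)+o(|x|^m)$.*

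*Proof.* By (a), the number $\kappa=\sup\{a:\sup_{B_\rho}|v|=O(\rho^a)\}\ge0$ is finite. Choose a non-integer $\gamma\in(\kappa,\kappa+\alpha)$, and let $n=\lfloor\gamma\rfloor$. From (2), (3), the bound $|A-I|\le|x|$ and the embedding $W^{2,p}\subset C^1$,
$$\|\Delta(v(\rho\,\cdot))\|_{L^p(B_1)}\le C\rho^\alpha\sup_{B_{2\rho}}|v|\le C\rho^\gamma\qquad(\rho\le\tfrac12).$$
So the harmonic function $H_j$ in $B_{2^{-j}}$ with the boundary values of $v$ satisfies $|v-H_j|\le C2^{-j\gamma}$.

Put $g_1=H_1$ and $g_j=H_j-H_{j-1}$ for $j\ge2$. Then $g_j$ is harmonic and $|g_j|\le C2^{-j\gamma}$ in $B_{2^{-j}}$. By the derivative estimates for harmonic functions, its Taylor polynomial $T_j$ of degree $n$ at $0$ satisfies
$$|g_j-T_j|\le C2^{-j\gamma}(2^j|x|)^{n+1}\quad(|x|<2^{-j}),\qquad |T_j|\le C2^{-j\gamma}(2^j|x|)^n\quad(|x|\ge2^{-j}).$$
Since $n<\gamma<n+1$, the series $T=\sum T_j$ converges to a harmonic polynomial. For $2^{-J-1}\le|x|<2^{-J}$, summing two geometric series gives
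$$v-T=(v-H_J)+\sum_{j\le J}(g_j-T_j)-\sum_{j>J}T_j=O(|x|^\gamma).$$
As $\gamma>\kappa$, we have $T\ne0$. Let $Q$ be its lowest non-zero homogeneous part. ∎

At a boundary point $v$ is even in $x_d$, and hence so is $Q$. It follows that $Q(\cdot,0)\not\equiv0$. Otherwise the lowest power $x_d^l$ occurring in $Q$ would have $l\ge2$, and the coefficient of $x_d^{l-2}$ in $\Delta Q$ would be non-zero.

Fix a graph chart of $\partial\Omega$ and a countable dense set of unit vectors $e\in\mathbb R^{d-1}$. Let $\pi_e$ be the orthogonal projection onto $e^\perp\cong\mathbb R^{d-2}$. At each point $z$ of the chart, $u(z+\xi)$ is a non-zero homogeneous polynomial in $\xi\in\mathbb R^{d-1}$ plus a term of smaller order. Choose $e$ at which this polynomial is non-zero. Then, for some integer $n\ge1$,
$$u(z+\xi)\ne0\qquad\text{whenever }0<|\xi|<1/n\ \text{ and }\ |\pi_e\xi|\le|\xi|/n.\tag{4}$$

Split the zeros in the chart into countably many pieces, each with a common pair $(e,n)$ and diameter less than $1/n$. By (4), any two points of one piece satisfy $|z-z'|\le n|\pi_e(z-z')|$. So each piece is a Lipschitz image of a subset of $\mathbb R^{d-2}$. Countably many charts cover $Z$.

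If $d=2$, then $\pi_e=0$, and (4) says that each point of $Z$ is isolated. The compact set $Z\cap\overline B_\rho$ is therefore finite. ∎

## 4. Proof of Theorem 2

Put
$$\alpha=1-\frac dp,\qquad\varepsilon=\frac\alpha2,\qquad\frac1q=\frac12-\frac1p,\qquad r=|x|,\qquad y(x)=r^{\varepsilon-1}x.$$
The map $y$, with $y(0)=0$, is a homeomorphism of $B_1$. For large $\tau$ and $k\in\mathbb R^d$ we use the weight
$$\omega=\omega_k=r^{2-d/2}e^\Phi,\qquad\Phi=-\tau\log r+\tau r^\varepsilon+k\cdot y(x).$$

To absorb the right side of (2) by Hölder's inequality, we must bound $\|\omega\nabla z\|_q$ by $\|\omega Pz\|_2$, where $z$ is a cutoff of $v$. We do this in §§4.1–4.2, with a constant depending on the volume of a convex set containing $y(\operatorname{supp}z)$. In §4.3 we choose $k$ so that the weighted solution concentrates on a convex set for which this constant is good enough.

### 4.1. The $L^2$ Carleman estimate

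Call $z\in H^2$ *admissible* if it has compact support in $B_R$ and $\|z\|_{H^2(B_\rho)}=O(\rho^N)$ for every $N$. Write
$$f_z=|Pz|+\tau^{1/2}r^{\varepsilon/2-1}\big(|\nabla z|+\tau|z|/r\big).$$
The next lemma is the classical estimate with a convexified weight (compare [9]). The term $k\cdot y$ is a small perturbation.

**Lemma 5.** *There are $R,\delta\in(0,\frac12)$ with $R^\varepsilon\le\frac1{20}$, and constants $C,\tau_0$, all depending only on $d$ and $p$, such that*
$$\|\omega f_z\|_2\le C\|\omega Pz\|_2$$
*whenever $z$ is admissible, $\tau\ge\tau_0$ and $|k|\le\delta\tau$.*

*Proof.* By cutting off at the origin and mollifying, we may assume $z\in C_c^\infty(B_R\setminus\{0\})$. Put $t=-\log r$. In this proof, derivatives, norms and integrals refer to the metric $dx^2/r^2$ of the cylinder $\mathbb R_t\times S^{d-1}$. We write $o(1)$ for quantities that tend to zero uniformly as $R,\delta,1/\tau\to0$.

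As a field of endomorphisms, $A$ satisfies $|A-I|+|\nabla A|\le Cr=o(r^\varepsilon)$. Also,
$$r^2Pz=\operatorname{div}(A\nabla z)-(d-2)\partial_tz+O(r|\nabla z|),$$
$$\nabla\Phi=\tau\partial_t+O(\tau r^\varepsilon),\qquad\nabla^2\Phi=\tau r^\varepsilon\big(\varepsilon^2dt^2+O(\delta)\big).$$
For $w=e^\Phi z$ we obtain
$$e^\Phi r^2Pz=Sw-2Xw+O\big(r^\varepsilon(\tau|w|+|\nabla w|)\big),\tag{5}$$
where
$$Sw=\operatorname{div}(A\nabla w)+mw,\qquad m=\langle A\nabla\Phi,\nabla\Phi\rangle+(d-2)\tau,\qquad X=A\nabla\Phi+\tfrac{d-2}2\partial_t.$$
The function $m$ and the vector field $X$ satisfy
$$m=\tau^2(1+o(1)),\qquad Xm=\tau^3r^\varepsilon(2\varepsilon^2+o(1)),\qquad\nabla X=\tau r^\varepsilon(\varepsilon^2\,\partial_t\otimes dt+o(1)).$$

Let $\mathcal I=\tau\int r^\varepsilon(\tau^2w^2+|\nabla w|^2)$. Integration by parts gives
$$\begin{aligned}-2\int Sw\,Xw&=\int2\langle\nabla_{A\nabla w}X,\nabla w\rangle-\langle(\nabla_XA)\nabla w,\nabla w\rangle+(Xm)w^2\\&\qquad+\int(\operatorname{div}X)\big(mw^2-\langle A\nabla w,\nabla w\rangle\big)\\&=\varepsilon^2\tau\int r^\varepsilon\big(2(\partial_tw)^2+3\tau^2w^2-|\nabla w|^2\big)+o(\mathcal I).\end{aligned}$$
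A second integration by parts, followed by Cauchy–Schwarz, gives
$$\tau\int r^\varepsilon(\tau^2w^2-|\nabla w|^2)=\tau\int r^\varepsilon w\,Sw+o(\mathcal I)=o\big(\mathcal I+\|Sw\|_2^2\big).$$
Subtracting $2\varepsilon^2$ times the second identity from the first, we get
$$-2\int Sw\,Xw\ge\varepsilon^2\mathcal I-o\big(\mathcal I+\|Sw\|_2^2\big).$$
Hence $\|Sw-2Xw\|_2^2\ge\|Sw\|_2^2-4\int Sw\,Xw\ge\varepsilon^2\mathcal I$ when $R,\delta,1/\tau$ are small.

The error term in (5) has squared norm $O(\mathcal I/\tau)$. Therefore $\mathcal I\le C\|e^\Phi r^2Pz\|_2^2$. Since the volume element of the cylinder is $r^{-d}dx$, this is the claim. ∎

From now on $R$ and $\delta$ are fixed, and all norms are Euclidean.

### 4.2. A gain for functions with small convex support

**Lemma 6.** *Let $P_0=a^0_{ij}\partial_i\partial_j$ have a constant symmetric matrix with eigenvalues in $[\frac12,\frac32]$. Let $z\in H^2(\mathbb R^d)$ be supported in a convex body $\mathcal K$ that contains a ball of radius $1/\lambda$. For $|\zeta|\le\lambda$, put $U=e^{\zeta\cdot x}\nabla z$ and $g=e^{\zeta\cdot x}P_0z$. Then, with $C=C(d,p)$,*
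$$\|e^{\zeta\cdot x}D^2z\|_2\le C\big(\|g\|_2+\lambda\|U\|_2\big),\tag{6}$$
$$\|U\|_q\le C(\lambda^d|\mathcal K|)^{1/p}\,\|U\|_2^\alpha\,\|g\|_2^{1-\alpha}.\tag{7}$$

*Proof.* After a linear change of variables, and doubling $\lambda$, we may assume $P_0=\Delta$. By John's theorem, after a rigid motion, $\mathcal K\subset\prod[-\ell_i,\ell_i]$ with $\prod\ell_i\le C|\mathcal K|$ and $\lambda\ell_i\ge1$.

Let $w=e^{\zeta\cdot x}z$. On the Fourier side,
$$|\hat U|=(|\xi|^2+|\zeta|^2)^{1/2}|\hat w|,\qquad|\hat g|\ge\big||\xi|^2-|\zeta|^2\big|\,|\hat w|.\tag{8}$$
So $(|\xi|^2+|\zeta|^2)|\hat w|\le|\hat g|+2\lambda|\hat U|$, which proves (6).

Integration by parts gives
$$2\|\partial_iw\|_2^2=-\int(\Delta w+|\zeta|^2w)(2x_i\partial_iw+w),\qquad\|w\|_2\le2\ell_i\|\partial_iw\|_2,$$
with no summation over $i$. By (8), $\|\Delta w+|\zeta|^2w\|_2\le\|g\|_2$. Hence $\|\partial_iw\|_2\le2\ell_i\|g\|_2$, a case of an inequality of Hörmander [8].

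Considering $|\xi|\le2\lambda$ and $|\xi|>2\lambda$ separately in (8), we find $|\xi_i\hat U|\le3\lambda|\xi_i\hat w|+2|\hat g|$. Thus
$$\|\partial_iU\|_2\le8\lambda\ell_i\|g\|_2.$$
Now (7) follows from
$$\|U\|_q\le C\|U\|_2^\alpha\prod_{i=1}^d\|\partial_iU\|_2^{1/p}.$$
This is the Gagliardo–Nirenberg inequality $\|U\|_q\le C\|U\|_2^\alpha\|\nabla U\|_2^{d/p}$, applied after a volume-preserving diagonal scaling that makes the norms $\|\partial_iU\|_2$ equal. ∎

**Lemma 7.** *Let $z$ be admissible, $\tau$ large and $|k|\le\delta\tau$. Suppose that $y(\operatorname{supp}z)$ lies in a convex body $E$ that contains a ball of radius $1/\tau$. Then, with $C=C(d,p)$,*
$$\|\omega\nabla z\|_q\le C\tau^{-\alpha/2}(\tau^d|E|)^{1/p}\|\omega Pz\|_2.$$

*Proof.* Choose balls $\mathcal B_j=B(x_j,r_j\tau^{-1/2})$, with $r_j=|x_j|<R$, that have bounded overlap and whose concentric halves cover $B_R\setminus\{0\}$. A maximal $c\tau^{-1/2}$-separated set in the cylinder metric provides the centres. Take $\chi_j\in C_c^\infty(\mathcal B_j)$ equal to $1$ on $\frac12\mathcal B_j$, with $|D^l\chi_j|\le C(\tau^{1/2}/r_j)^l$ for $l\le2$.

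Put $z_j=\chi_jz$ and $N_j=\|\omega f_z\|_{L^2(\mathcal B_j)}$. The product rule gives
$$\|\omega\nabla z_j\|_2\le C\tau^{-1/2}r_j^{1-\varepsilon/2}N_j,\qquad\|\omega Pz_j\|_2\le Cr_j^{-\varepsilon/2}N_j.\tag{9}$$
On $\mathcal B_j$ we linearize $\log\omega$ and $y$, and freeze the coefficients of $P$.

*The weight.* We have $|\nabla\log\omega|\le C\tau/r$ and $|D^2\log\omega|\le C\tau/r^2$. So on $\mathcal B_j$ the weight $\omega$ is comparable to a constant multiple of $e^{\zeta_j\cdot x}$, with $|\zeta_j|\le\lambda_j:=C\tau/r_j$.

*The support.* On $\mathcal B_j$, the map $y$ differs from its first-order Taylor polynomial $L_j$ at $x_j$ by at most $C/\tau$. So $z_j$ is supported in the convex body $\mathcal K_j=L_j^{-1}(E+\overline B_{C/\tau})$. Since $E$ contains a ball of radius $1/\tau$, we have $|E+\overline B_{C/\tau}|\le C|E|$. The singular values of $Dy(x_j)$ are $r_j^{\varepsilon-1}$ and $\varepsilon r_j^{\varepsilon-1}$. Hence $\mathcal K_j$ contains a ball of radius $1/\lambda_j$, and
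$$\lambda_j^d|\mathcal K_j|\le Cr_j^{-d\varepsilon}\tau^d|E|.$$

*The coefficients.* Let $P_j$ be $P$ with its coefficients frozen at $x_j$. By (6) and (9), for large $\tau$,
$$\|\omega(P-P_j)z_j\|_2\le Cr_j\tau^{-1/2}\|\omega D^2z_j\|_2\le\tfrac12\|\omega P_jz_j\|_2+CN_j.$$
So (9) also holds with $P_j$ in place of $P$.

Now (7) gives
$$\|\omega\nabla z_j\|_q\le C\tau^{-\alpha/2}(\tau^d|E|)^{1/p}\,r_j^{\alpha-\varepsilon/2-\varepsilon d/p}N_j.$$
The exponent of $r_j$ is positive, because $\alpha=2\varepsilon$. Since $q\ge2$, we have $\|\omega\nabla z\|_q^2\le\sum\|\omega\nabla z_j\|_q^2$. Finally, $\sum N_j^2\le C\|\omega Pz\|_2^2$ by bounded overlap and Lemma 5. ∎

### 4.3. Choosing the weight

The next lemma is a weak form of Wolff's lemma [14, Lemma 1]. We can afford to lose a factor $K^\sigma$, and this permits a short proof.

**Lemma 8.** *Let $\sigma>0$ and $K\ge K_0(d,\sigma)$. Let $\mu\ne0$ and $\nu$ be finite positive Borel measures on $B_1$. There are $k\in\overline B_K$ and a compact convex set $E^0$ such that, with $E=E^0+\overline B_{1/K}$,*
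$$\int_{B_1\setminus E^0}e^{k\cdot y}d\mu\le K^{-2}\int e^{k\cdot y}d\mu,\qquad|E|\,\nu(E)\le K^{\sigma-d}\nu(B_1).$$

*Proof.* For $|k|\le K$ and $|y|\le2$ define
$$\Lambda(k)=\log\int e^{k\cdot y}d\mu(y),\qquad\Lambda^*(y)=\max_{|k|\le K}\big(k\cdot y-\Lambda(k)\big),$$
$$\Gamma(y,k)=\Lambda(k)+\Lambda^*(y)-k\cdot y\ge0.$$
The function $\Gamma$ is convex in each variable, $3$-Lipschitz in $k$ and $2K$-Lipschitz in $y$. For each $y$ it vanishes at some point $k_y$. With $T=(d+3)\log K$, define the compact convex sets
$$E_k=\{y\in\overline B_2:\Gamma(y,k)\le T\},\qquad F_y=\{k\in\overline B_K:\Gamma(y,k)\le T\}.$$

**Step 1: concentration.** On $\overline B_K\cap B_1(k_y)$ we have $\Gamma(y,\cdot)\le3$. Hence $|F_y|\ge c_0(d)>0$, and
$$e^{\Lambda^*(y)}\le C\int_{B_K}e^{k\cdot y-\Lambda(k)}dk.$$
Integrating gives $\int e^{\Lambda^*}d\mu\le CK^d$. Let $E_k^0=\{y\in\overline B_1:\Gamma(y,k)\le T-2\}$. For every $k$,
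$$\int_{B_1\setminus E_k^0}e^{k\cdot y-\Lambda(k)}d\mu=\int_{B_1\setminus E_k^0}e^{\Lambda^*-\Gamma}d\mu\le CK^de^{-T}\le K^{-2}.$$
In particular $E_k^0$ is non-empty, so the sets $F_y$ cover $\overline B_K$. Since $E^0_k+\overline B_{1/K}\subset E_k$, it remains to find $k$ with $|E_k|\nu(E_k)\le K^{\sigma-d}\nu(B_1)$.

**Step 2: cores.** By John's theorem, $c_y+\mathcal E_y\subset F_y\subset c_y+d\mathcal E_y$. Call $c_y+\frac12\mathcal E_y$ the *core* of $F_y$. Cores play the role of Macbeath regions in convex geometry.

Suppose that $k$ lies in the core of $F_y$ and also in $F_{y'}$. The function $\Gamma(y',\cdot)-\Gamma(y,\cdot)$ is affine, with gradient $y-y'$. It is at most $T$ at $k$, and at least $-T$ on $k+\frac12\mathcal E_y\subset F_y$. Therefore
$$|(y-y')\cdot\xi|\le4T\qquad\text{for all }\xi\in\mathcal E_y.$$
This has two consequences.

(i) *If $k$ lies in the core of $F_y$, then $|E_k|\le CT^d/|F_y|$.* Indeed, $E_k-y$ lies in $4T$ times the polar ellipsoid of $\mathcal E_y$.

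(ii) *If the core of $F_y$ meets $F_{y'}$, then $F_y$ lies in the dilate of $F_{y'}$ about $k_{y'}$ by the factor $4d+6$.* Indeed, $F_y\subset k+(d+1)\mathcal E_y$, so $\Gamma(y',\cdot)\le(4d+6)T$ on $F_y$. Now use convexity and $\Gamma(y',k_{y'})=0$.

**Step 3: averaging.** For $m>0$, let $U(m)$ be the union of the sets $F_y$ with $|F_y|\ge m$. It is compact, because $|F_y|$ is upper semicontinuous in $y$. We have $U(c_0)=\overline B_K$, and $U(m)=\emptyset$ for $m>|B_K|$.

Put $\theta=\sigma/(2d)$, and choose $m$ for which $m^\theta|U(m)|$ is at least half its supremum. Then
$$|U(m)|\ge cK^{d-\sigma/2},\qquad|U(Lm)|\le2L^{-\theta}|U(m)|\quad(L>1).$$
Among the cores of the sets with $|F_y|\ge m$, take a maximal disjoint family, which is necessarily finite. By (ii), its union $U'$ satisfies $|U'|\ge c|U(m)|$. So for a large constant $L=L(d,\sigma)$, the set $\mathcal G=U'\setminus U(Lm)$ has measure at least $cK^{d-\sigma/2}$.

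For $k\in\mathcal G$ we have $|E_k|\le CT^d/m$, by (i). Every $F_y$ that meets $\mathcal G$ has $|F_y|<Lm$. By Fubini's theorem,
$$\int_{\mathcal G}|E_k|\,\nu(E_k)\,dk\le\frac{CT^d}m\int|F_y\cap\mathcal G|\,d\nu(y)\le CLT^d\nu(B_1).$$
Hence some $k\in\mathcal G$ satisfies $|E_k|\nu(E_k)\le CT^dK^{\sigma/2-d}\nu(B_1)$. For large $K$ this is the required bound. ∎

### 4.4. Conclusion

We prove Theorem 2 with $r_0=R/4$. Suppose that $v\not\equiv0$ in $B_{R/4}$. After multiplying by a cutoff, we may assume that $v$ is admissible and that (2) holds in $B_{R/2}$. Constants may now depend on $v$ and $G$, but not on $\tau$.

For large $\tau$, let $\mu$ and $\nu$ be the images under $y$ of the measures $\omega_0^2f_v^2\,dx$ and $G^pdx$. Apply Lemma 8 with $K=\delta\tau$ and $\sigma=\alpha$, and call the resulting vector $2k$. Put
$$\omega=\omega_k,\qquad Y=y^{-1}(E^0),\qquad M=\|\omega f_v\|_2\in(0,\infty).$$
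The lemma gives
$$\|\omega f_v\|_{L^2(Y^c)}\le M/K,\qquad\tau^d|E|\,\|G\|_{L^p(Y)}^p\le C\tau^\alpha.\tag{10}$$

Take a smooth function $\chi$ supported in $E$ and equal to $1$ near $E^0$, with $|D^l\chi|\le C\tau^l$ for $l\le2$. Then $z=(\chi\circ y)v$ is admissible and equals $v$ near $Y$. Moreover,
$$|Pz|\le C\big(|Pv|+\tau r^{\varepsilon-1}|\nabla v|+\tau^2r^{\varepsilon-2}|v|\big)\le C\tau^{1/2}f_v.$$
In particular, $N=\|\omega Pz\|_2$ is finite. By (10) and Lemma 5,
$$M/2\le\|\omega f_v\|_{L^2(Y)}\le\|\omega f_z\|_2\le CN.$$

Split the norm $N$ over the sets $Y\cap B_{R/2}$, $Y\setminus B_{R/2}$ and $Y^c$. Using (2) and Hölder's inequality on the first set, we get
$$N\le\|G\|_{L^p(Y)}\|\omega\nabla z\|_q+\|\omega Pv\|_{L^2(\{r\ge R/2\})}+C\tau^{1/2}M/K.$$
Each term on the right is $o(N)$ as $\tau\to\infty$:

- The first is at most $C\tau^{\alpha/p-\alpha/2}N$, by Lemma 7 and (10), and $p>2$.
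- The second is at most $C(R/2)^{-\tau}e^{\tau/10}$, because $|\Phi+\tau\log r|\le\tau/10$ in $B_R$. Since $v\not\equiv0$ in $B_{R/4}$, the same bound on $\Phi$ gives $M\ge c(R/4)^{-\tau}e^{-\tau/10}$. So this term is at most $C(e^{1/5}/2)^\tau N$.
- The third is at most $C\tau^{-1/2}N$.

This contradicts $0<N<\infty$. Theorem 2 is proved, and with it Theorem 1. ∎
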